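\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathcal T}
\title{The limit of thermoelastic noise compensation in an optical mirror coating.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermorefraction can partly compensate the thermoelastic noise of a mirror coating. We find how far this can go when all layer sequences are allowed. For transmittance $\Tr\to0$ the least residual spectral density is proportional to $\ln^3(1/\Tr)$, with an explicit coefficient attained by non-periodic stacks. This law holds up to thicknesses of order $1/\Tr$, and fails a logarithmic factor beyond. For the LIGO end mirrors we give a coating whose noise is at most $2.8\times10^{-25}\,{\rm Hz}^{-1/2}$ at all frequencies, and show that this level cannot be lowered by a factor of three.
\end{abstract}

\section{Introduction.}

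Temperature fluctuations move the surface of a coated mirror through thermal expansion \cite{BV,Fejer}. The size of this noise depends on the expansion coefficient of $\rm Ta_2O_5$. Braginsky and Samoilenko \cite{BS} obtained $(5\pm1)\times10^{-6}\,{\rm K}^{-1}$ from the bending of coated plates, and later measurements on doped films gave similar values \cite{Abernathy}. They deduced a strain noise of $(0.6\text{--}1.4)\times10^{-24}\,{\rm Hz}^{-1/2}$ at 100~Hz. Their conclusion was that this noise lets LIGO reach the Standard Quantum Limit (SQL) but prevents the planned step beyond it.

That estimate concerns one coating and one mechanism. Evans et al.\ \cite{Evans} and Gorodetsky \cite{Gor} showed that the same fluctuations change the optical thickness of the layers, with an effect of the opposite sign. Gorodetsky balanced the two effects by a silica cap on a periodic stack and gained a factor of up to three. He also pointed out that a residual, white at low frequencies, remains: all the layers expand, but the light probes only the outer ones. Later designs were found by numerical searches over the layer thicknesses \cite{Chal,Venu}.

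These works show what particular coatings achieve. To our knowledge, no limit on the residual that holds for all coatings has been given. The related results we know concern other quantities: Brownian noise, studied numerically in \cite{Pierro}, the thickness of broadband mirrors \cite{Kats}, and the decay rate of resonators, treated by optimal control in \cite{KKV}.

Below we determine this limit, with its exact leading coefficient, for any finite set of materials that satisfy a sign condition natural on fused silica. The work is theoretical. We use the known ideas of thinning the high-index layers \cite{Agresti,Kondr}, of a compensating cap \cite{Gor}, and of a resonator inside the coating \cite{Kimble}.

\section{The procedure and results of calculation.}

\paragraph{The model.}
Light with wavenumber $k=2\pi/\lambda$ falls normally from vacuum on a coating $0<\zeta<d$. The substrate (subscript $s$) fills $\zeta<0$. The layers are lossless and isotropic, of any number and thickness, and are made from a fixed finite list of materials.

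A material has refractive index $n>1$, thermorefractive coefficient $\beta$, expansion coefficient $\alpha$, Young modulus $Y$, Poisson ratio $\sigma$, heat capacity per volume $C$ and thermal conductivity $\kappa$. Put
\begin{equation}
\begin{gathered}
\alpha_\perp=\alpha\frac{1+\sigma}{1-\sigma},\qquad B=\beta+n\alpha_\perp,\\
g=\alpha_\perp+\alpha\frac{(1+\sigma_s)(1-2\sigma_s)Y}{(1-\sigma)Y_s}-2\alpha_s(1+\sigma_s)\frac{C}{C_s}.
\end{gathered}
\label{g}
\end{equation}
Here $g$ is the thermoelastic form factor of \cite{Fejer,Evans}. It vanishes for the substrate material. We assume that $g>0$ for every other listed material, as holds for tantala and AlGaAs on fused silica. We also assume that the list contains two different indices and a material with $B>0$.

We use the standard one-dimensional model \cite{Levin,Evans}, valid when $d$ and the thermal diffusion length are small compared with the beam radius $w$. At temperature $T$ the one-sided spectral density of the apparent displacement is
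\begin{equation}
S(\omega)=\frac{4k_BT^2}{\pi w^2}N(\omega),\qquad
N=\int_{-\infty}^d\kappa|\theta'|^2d\zeta,\qquad
i\omega C\theta-(\kappa\theta')'=q,
\label{S}
\end{equation}
with $\theta'(d)=0$ and $\theta(-\infty)=0$. The source is $q=g-t$ in the coating and zero in the substrate. The function $t$ is the thermorefractive form factor, which we keep resolved in depth (compare \cite{Ballmer}).

To find $t$, let $E$ be the field for unit incident amplitude, $P=E'/k$, and $r$ the reflection coefficient. Heating by $\theta$ changes $n$ by $\beta\theta$ and stretches the layer by $\alpha_\perp\theta$. The field equations $E'=kP$, $P'=-kn^2E$ then give
\[
(E\,\delta P-P\,\delta E)'=-k\left[2n\beta E^2+\alpha_\perp(n^2E^2+P^2)\right]\theta .
\]
The expression $E\,\delta P-P\,\delta E$ is zero at $\zeta=0$ and equals $2i\,\delta r$ at $\zeta=d$. The mirror appears to recede by $\delta(\arg r)/2k=\int t\theta\,d\zeta$, so
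\begin{equation}
t=\frac14\,{\rm Re}\,\frac{2n\beta E^2+\alpha_\perp(n^2E^2+P^2)}{r}.
\label{t}
\end{equation}

We consider coatings with transmittance $\Tr=1-|r|^2\le\Tr_0$ and write $\Lambda=\ln(1/\Tr_0)$. With $U=\frac12(n_s|E|^2+|P|^2/n_s)$, formula (\ref{t}) gives
\begin{equation}
|t|\le bU,\qquad
b=\max_{\rm materials}\frac{\max\{|2n\beta+\alpha_\perp n^2|/n_s,\ |\alpha_\perp|n_s\}}{2\sqrt{1-\Tr_0}} .
\label{b}
\end{equation}

\paragraph{The noise floor.}
Define
\[
W(\zeta)=\int_0^\zeta g,\qquad X(\zeta)=\int_0^\zeta t,\qquad Q=W-X,\qquad F=\int_0^d\frac{Q^2}{\kappa}\,d\zeta .
\]
Call a coating \emph{compensated} if $Q(d)=0$. This is the cancellation condition of \cite{Evans,Gor}. Let $\mathcal R=\int_0^d d\zeta/\kappa$, $\mathcal C=\int_0^dC\,d\zeta$ and $K=\sqrt{\omega\kappa_sC_s}$. Then
\begin{gather}
N(\omega)\le F\quad\text{for a compensated coating},\label{up}\\
N(\omega)\ge F/\Gamma\quad\text{for every coating},\qquad
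\Gamma=(1+\omega\mathcal{CR})^2+\sqrt2\,\mathcal R\,\frac{(K+\omega\mathcal C)^2}{K}.
\label{low}
\end{gather}

For (\ref{up}), multiply the heat equation by $\theta^*$ and integrate by parts. This gives $N={\rm Re}\int q\theta^*=-{\rm Re}\int_0^dQ\theta^{*\prime}\le\sqrt{FN}$.

For (\ref{low}), put $j=\kappa\theta'$ and $\|j\|^2=\int_0^d|j|^2d\zeta/\kappa$. Solving in the substrate gives $j(0)=\sqrt i\,K\theta(0)$ and $N=\|j\|^2+K|\theta(0)|^2/\sqrt2$. In the coating,
\[
Q=j(0)-j+i\omega\int_0^\zeta C\theta,\qquad |\theta-\theta(0)|\le\sqrt{\mathcal R}\,\|j\| .
\]
Hence $\sqrt F\le(1+\omega\mathcal{CR})\|j\|+\sqrt{\mathcal R}\,(K+\omega\mathcal C)|\theta(0)|$, and the Cauchy inequality gives (\ref{low}).

Since $\Gamma\to1$ as $\omega\to0$, we have $\sup_\omega N\ge F$ for every coating, with equality for compensated ones. The problem is thus to minimize $F$.

\paragraph{Cells.}
For a real solution of the field equations use the Pr\"ufer variables $\sqrt{n_s}E=\sqrt{2u}\cos\psi$ and $P/\sqrt{n_s}=-\sqrt{2u}\sin\psi$. With $\ell=1/(kn_s)$ and $m=n/n_s$,
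\begin{equation}
\ell\psi'=\Delta\equiv m^2\cos^2\psi+\sin^2\psi,\qquad
\ell(\ln u)'=(m^2-1)\sin2\psi .
\label{pr}
\end{equation}
A \emph{cell} is a slab across which $\psi$ grows by $\pi$. It is specified by the material chosen at each $\psi$ modulo $\pi$. Its gain in $\ln u$, its thermoelastic weight and its thermal resistance are
\[
s=\int_0^\pi\frac{(m^2-1)\sin2\psi}{\Delta}\,d\psi,\qquad
G=\ell\int_0^\pi\frac{g\,d\psi}{\Delta},\qquad
R=\ell\int_0^\pi\frac{d\psi}{\kappa\Delta}.
\]
Let $G_m$ be the largest weight of a cell, and $s_m$ the largest gain of any part of a cell. Let $\nu$ be the maximum of $|m^2-1|/(\ell g)$ over the materials with $g>0$. Define
\begin{equation}
a(p)=\max\Big\{0,\sup_{\text{cells},\,G>0}\frac{s-pR}{G}\Big\},\qquad
J=\int_0^\infty a(v^2)\,dv,\qquad c=\frac4{27J^2}.
\label{c}
\end{equation}
A cell with $G=0$ has $s=0$, so every cell obeys $s\le pR+a(p)G$ for $p\ge0$.

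The function $a$ is non-increasing, is at most $\nu$, and vanishes for large $p$. It is positive for small $p$, because a cell with a higher index on $(0,\pi/2)$ than on $(\pi/2,\pi)$ has $s>0$. So $0<c<\infty$. The material can be optimized separately at each $\psi$. Therefore, where $p$ and $a(p)$ are positive, $a(p)$ is the root of
\[
\int_0^\pi\max_{\rm materials}\frac{(m^2-1)\sin2\psi-\ell(ag+p/\kappa)}{\Delta}\,d\psi=0 .
\]

\paragraph{The main result.}
{\it Fix the materials and the wavelength, and let $\Tr_0$ be small enough.

{\rm(a)} Every coating with $\Tr\le\Tr_0$ and $d\le(11\nu b\Tr_0)^{-1}$ has
\[
F\ge c\,(\Lambda-\ln\Lambda-c_0)^3,
\]
where $c_0$ does not depend on the coating or on $\Tr_0$.

{\rm(b)} For each $\eta>0$ and all sufficiently small $\Tr_0$ there is a compensated coating with $\Tr\le\Tr_0$, $d=O(\Lambda)$ and $F\le(c+\eta)\Lambda^3$.

{\rm(c)} Suppose the list contains the substrate material, with $B_s>0$, and a material of higher index. Then there is a compensated coating with $\Tr=\Tr_0$, $d=O(\Lambda/\Tr_0)$ and $F=O(1)$.}

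\medskip
Suppose the allowed thickness $D$ satisfies $\Lambda\ell\ll D\le(11\nu b\Tr_0)^{-1}$. Then (a), (b), (\ref{up}) and (\ref{low}) give
\begin{equation}
\inf_{\rm coatings}\ \sup_\omega S(\omega)=\frac{4k_BT^2}{\pi w^2}\,c\,\ln^3\frac1{\Tr_0}\;(1+o(1)).
\label{main}
\end{equation}
The same value is the infimum at a single frequency if $\omega D^2\to0$, since then $\Gamma\to1$. Part (c) shows that the range of thickness in (a) is optimal up to a logarithm.

\paragraph{Proof of (a).}
Let $e^{x(\zeta)}$ be the largest ratio $u(\zeta)/u(0)$ among real solutions. This is the squared norm of the unimodular transfer matrix of $(\sqrt{n_s}E,P/\sqrt{n_s})$. In the substrate that vector is $\sqrt\Tr\,(1,-i)$ up to a phase. Therefore
\begin{equation}
U=\Tr\cosh x .
\label{U}
\end{equation}
At the surface $U\ge1/n_s$, so $x(d)\ge\Lambda-\ln n_s$.

Let $\bar x(\zeta)$ be the maximum of $x$ on $[0,\zeta]$, and put $\xi=\nu\int_0^\zeta|t|$. By (\ref{pr}), $\bar x\le\nu W$, and so
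\begin{equation}
\nu Q\ge\bar x-\xi .
\label{Q}
\end{equation}

We first show that thermorefraction cannot act deep in the coating unless $F$ is already large. Take numbers $0<\xi_1<x_0\le x_1\le\Lambda-\ln n_s$, and let $\zeta_1$ be the first point where $x=x_1$. We claim that $\xi\le\xi_1$ on $[0,\zeta_1]$ if
\begin{equation}
\nu b\Tr_0\Big[d\cosh x_0+\kappa_{\max}\nu^2F\max_{x_0\le x\le x_1}\frac{\cosh x}{(x-\xi_1)^2}\Big]<\xi_1 .
\label{boot}
\end{equation}
Otherwise, take the first point at which $\xi=\xi_1$. Below it, $\xi'\le\nu b\Tr_0\cosh\bar x$ by (\ref{b}) and (\ref{U}). The region $\bar x\le x_0$ contributes to $\xi$ at most the first term of (\ref{boot}). In the rest, (\ref{Q}) gives
\[
d\zeta\le\frac{\kappa_{\max}\nu^2}{(\bar x-\xi_1)^2}\,\frac{Q^2d\zeta}{\kappa},
\]
so the rest contributes at most the second term. Thus $\xi<\xi_1$ at that point, a contradiction.

We may assume $F\le c\Lambda^3$. Choose $\xi_1=2$, $x_0=3$ and $x_1=\Lambda-\ln\Lambda-c_1$. The first term of (\ref{boot}) is at most $(\cosh3)/11<1$. The function being maximized is log-convex, so only the endpoints matter. They make the second term $O(\Tr_0\Lambda^3)+O(e^{-c_1})$. Hence (\ref{boot}) holds for a large constant $c_1$, and $Q\ge W-2/\nu$ on $[0,\zeta_1]$.

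Now take the real solution that gains $x_1$ on $[0,\zeta_1]$. Cut this interval into cells and one remainder, whose gain is at most $s_m$. Let $W_i$ be the value of $W$ at the bottom of cell $i$. For $\epsilon>0$ put $p_i=\epsilon(W_i-2/\nu)_+^2$, where $(\cdot)_+$ denotes the positive part. Then $\sum p_iR_i\le\epsilon F$. Inside cell $i$ we have $W\le W_i+G_m$, so monotonicity of $a$ gives
\[
\sum a(p_i)G_i\le\int_0^\infty a\big(\epsilon(W-G_m-2/\nu)_+^2\big)\,dW\le\nu G_m+2+\frac J{\sqrt\epsilon}.
\]
Summing $s_i\le p_iR_i+a(p_i)G_i$ over the cells, we obtain
\[
x_1-s_m-\nu G_m-2\le\epsilon F+J/\sqrt\epsilon .
\]
The minimum of the right side over $\epsilon$ is $(F/c)^{1/3}$. This proves (a).

\paragraph{Proof of (b).}
The coating consists of a graded stack and a resonant compensator above it. Constants in the $O$-terms may depend on $\eta$.

\emph{The stack.} Choose points $0=v_0<v_1<\dots<v_I$ and cells $(s_i,G_i,R_i)$ with $a_i=(s_i-v_i^2R_i)/G_i>0$. By (\ref{c}), this can be done with $J'=\sum a_i(v_i-v_{i-1})$ as close to $J$ as we wish. For a large $M$, deposit the cells in order, repeating the $i$-th one $N_i=\lfloor M(v_i-v_{i-1})/G_i\rfloor$ times. Each cell begins at $\psi=0$ modulo $\pi$, so the gains add.

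In the $i$-th group $W\le Mv_i$. Hence $F_0=\int W^2d\zeta/\kappa\le M^2\sum N_iv_i^2R_i$, and the total gain is
\[
x_\Sigma=\sum N_is_i\ge F_0/M^2+MJ'-O(1).
\]
The inequality $(y_1+y_2)^3\ge\frac{27}4y_1y_2^2$ for $y_1,y_2\ge0$ gives
\[
F_0\le\frac{4x_\Sigma^3}{27J'^2}\,(1+o(1)).
\]
Choose $M=O(\Lambda)$ so that $x_\Sigma=\Lambda+\Lambda^{2/3}+O(1)$, and take $J'$ so close to $J$ that $F_0\le(c+\eta/3)\Lambda^3$ for large $\Lambda$.

Put $\delta=\Lambda^{-1/2}/\ell$, and remove everything above a point $\zeta_*$ where $x(\zeta)-\delta\zeta$ is greatest. This does not increase $F_0$. Also $x_*=x(\zeta_*)\ge\Lambda+\Lambda^{2/3}-O(\sqrt\Lambda)$. Whatever is deposited on top, (\ref{U}) gives $U(\zeta)\le2U(\zeta_*)e^{-\delta(\zeta_*-\zeta)}$ for $\zeta\le\zeta_*$. Hence
\begin{equation}
|X|=O\big(U(\zeta_*)\sqrt\Lambda\big)\quad\text{on }[0,\zeta_*].
\label{X}
\end{equation}
The weight $A=W(\zeta_*)$ lies between $x_*/\nu$ and $O(\Lambda)$.

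\emph{The compensator.} Let material 1 have $B_1>0$, let material 2 have a different index, and let $\rho>1$ be the ratio of the two indices. We follow the admittance $y=iP/E$, for which $\Tr=|E|^2\,{\rm Re}\,y$. Deposit in turn:
\begin{enumerate}
\item Less than a half wave of material 1, ending where $y$ is real and maximal. There $y=e^{x_*+O(1)}$.
\item A spacer of material 1, whose thickness $L$ is a whole number of half waves. It leaves $y$ unchanged.
\item A fixed number $h$ of quarter-wave pairs, higher index first. Each pair divides $y$ by $\rho^2$.
\item A cap of material 1 with phase thickness $\chi\in[0,\pi/2]$.
\end{enumerate}
At the base of the cap $\Tr=|P|^2/y\le4n_1^2/y$. So $\Tr\le\Tr_0$ for large $\Lambda$. The transfer matrices within the compensator are bounded independently of $\Lambda$ and $L$, so $U(\zeta_*)=O(1)$.

At the surface, the imaginary part of $(E,P)/\sqrt r$ has length $(1-|r|)/\sqrt{|r|}$. Thus, up to errors exponentially small in $\Lambda$, the field $E/\sqrt r$ in the compensator is a real standing wave. It has a node at the base of the cap, and $(E^2+P^2)/r=4$ at the surface. By (\ref{t}), the mean of $t$ over the spacer is then
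\[
\frac{\tau}{\cos^2\chi+n_1^{-2}\sin^2\chi},\qquad \tau=\frac{B_1\rho^{2h}}{n_1}.
\]
Together with (\ref{X}) this gives
\[
Q(d)=A+g_1L-\frac{\tau L}{\cos^2\chi+n_1^{-2}\sin^2\chi}+O(\sqrt\Lambda).
\]
Take $L=2A/[\tau(1+n_1^2)]+O(1)$. If $h$ is large, and then $\Lambda$ is large, $Q(d)$ is positive at $\chi=0$ and negative at $\chi=\pi/2$. By continuity some $\chi$ compensates the coating exactly.

By (\ref{X}), the stack contributes $F_0+O(\Lambda^{5/2})$ to $F$. In the spacer $Q$ falls from $A+O(\sqrt\Lambda)$ to $O(1)$, linearly up to a bounded oscillation. The compensator therefore contributes at most $A^2L/\kappa_1+o(\Lambda^3)$. Since $L\propto A\rho^{-2h}$, a large fixed $h$ makes this smaller than $\eta\Lambda^3/3$. This proves (b).

\paragraph{Proof of (c).}
Layers of the substrate material rotate the vector $(\sqrt{n_s}E,P/\sqrt{n_s})$. A high-index layer of thickness $z\le\lambda/4n$ has singular values $e^{\pm s/2}$, where $\sinh(s/2)=\frac12(m-1/m)\sin knz$. Flank it by two substrate layers so that the whole \emph{block} has the matrix $-{\rm diag}(e^{-s/2},e^{s/2})$. The block depends smoothly on $z$ and is a half-wave layer at $z=0$.

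In a sequence of blocks $x=\sum s$ and $y=n_se^x$. We fix the final value of $x$ by $\Tr=\Tr_0$. Then $r<0$ and ${\rm Re}(E^2/r)=(E_1^2-E_2^2)/|r|$, where $E_1$ and $E_2$ are real solutions with $u=\Tr e^{\pm x}/2$. By (\ref{t}), a block starting at level $x$ changes $Q$ by
\[
z\,(g+O(U))-\tau_s\Tr\sinh x,\qquad \tau_s=\frac{B_s\lambda}{4n_s|r|}.
\]
While $U$ is below a small constant $U_1$, this vanishes for some $z$ of order $\Tr\sinh x$. The gain $s$ is then of the same order.

Begin with one block of gain $\Tr$, which leaves $Q=O(\Tr)$. Continue with such balanced blocks until $U$ reaches $U_1$. Their number is $O\big(\int dx/(\Tr\sinh x)\big)=O(\Lambda/\Tr)$. Inside each of them $Q=O(U)$, so they contribute to $F$ at most
\[
O\Big(\int\frac{\Tr\cosh^2x}{\sinh x}\,dx\Big)=O(\Tr\Lambda+U_1).
\]
The remaining rise of $x$ is bounded, and a bounded number of blocks supplies it.

It remains to make $Q(d)=0$. Half-wave layers can be inserted between blocks without changing the field elsewhere, except for its sign. Insert a large fixed number of high-index half waves at $U\approx U_1$, each of which raises $Q$ by at least a positive constant. Give the last two blocks gains $s_0+v$ and $s_0-v$, with $s_0$ small and fixed, and put substrate half waves between them. As $v$ goes from 0 to $s_0/2$, the negative contribution of these half waves grows by a factor of at least $e^{s_0/2}$. The contribution of the two blocks changes by a bounded amount. So a bounded number of substrate half waves can be chosen for which $Q(d)$ changes sign on this interval. Taking $v$ at the zero proves (c).

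\paragraph{The shape of the optimal stack.}
Take the substrate material and one high-index material with the same $\kappa$, and put $\mu=(m^2-1)/\ell$. To leading order in $m-1$, the best cell has one high-index layer, on an arc of width $\gamma$ centred at $\psi=\pi/4$. Then $s=\mu\ell\sin\gamma$, $G=g\ell\gamma$ and $R=\pi\ell/\kappa$. Maximizing in (\ref{c}) gives $a=(\mu/g)\cos\gamma$, where $\sin\gamma-\gamma\cos\gamma=\pi p/(\kappa\mu)$. Hence
\[
c=\frac{4\pi}{27}\Big[\int_0^{\pi/2}\sqrt{\sin\gamma-\gamma\cos\gamma}\,\sin\gamma\,d\gamma\Big]^{-2}\frac{g^2}{\kappa\mu^3}\approx1.46\,\frac{g^2}{\kappa\mu^3}.
\]
Since $p\propto W^2$, the high-index layers grow from zero thickness at the substrate to a quarter wave at the top.

For a periodic stack, 1.46 is replaced by $\pi\gamma^2/(3\sin^3\gamma)$, even before the noise of the cap is counted. This is 2.58 for quarter waves, 1.83 for the $\lambda/8$, $3\lambda/8$ stack of \cite{Gor}, and never less than 1.75.

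\paragraph{The LIGO end mirror.}
Let $\lambda=1064$~nm and $\Tr_0=5\times10^{-6}$. We take $\alpha$, $Y$ and $\sigma$ from \cite{BS}, and $n$, $\beta$ and $C$ from \cite{Evans}:
\begin{center}
\begin{tabular}{lcccccc}
 & $n$ & $\alpha$, K$^{-1}$ & $\beta$, K$^{-1}$ & $Y$, GPa & $\sigma$ & $C$, MJ/(m$^3$K)\\ \hline
$\rm SiO_2$ & 1.45 & $5.5\times10^{-7}$ & $8\times10^{-6}$ & 72 & 0.17 & 1.64\\
$\rm Ta_2O_5$ & 2.06 & $5\times10^{-6}$ & $14\times10^{-6}$ & 140 & 0.23 & 2.1
\end{tabular}
\end{center}
We assume $\kappa=1.38$~W/(m\,K) for both materials. Then $g=16.09\times10^{-6}\,{\rm K}^{-1}$, $b=31.58\times10^{-6}\,{\rm K}^{-1}$, $\ell=0.1168\,\mu$m, $\mu=\nu g=8.720\,\mu{\rm m}^{-1}$ and $s_m=\ln m^2=0.7023$. Write $\Phi=\kappa F/g^2$.

\emph{A bound without unspecified constants.} Suppose $d\le50\,\mu$m and $\Phi\le1\,\mu{\rm m}^3$. With $\xi_1=1$, $x_0=2.5$ and $x_1=10.1$, the left side of (\ref{boot}) is at most
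\[
8.56\times10^{-5}\,(307+76.04\times147.0)<0.99 .
\]
So $\xi\le1$ on $[0,\zeta_1]$. Cut this interval into cells from the top down, using the real solution that gains $x_1$. Each cell gains at most $s_m$, so (\ref{Q}) gives $\nu Q\ge9.1-is_m$ throughout the $i$-th cell. Each cell is at least $\pi\ell/m=0.258\,\mu$m thick. Therefore
\[
\Phi\ge\frac{0.258}{76.04}\sum_{i=1}^{12}(9.1-0.7023\,i)^2\,\mu{\rm m}^3>1.07\,\mu{\rm m}^3,
\]
a contradiction. Thus every such mirror thinner than $50\,\mu$m has $\Phi>1\,\mu{\rm m}^3$. A lower conductivity of tantala only increases $F$.

\emph{An explicit coating.} Two kinds of cell and a cap already give an improvement. Starting from the substrate, deposit:
\begin{itemize}
\item 18 tantala layers of 40.9~nm, separated by 305.7~nm of silica;
\item 275.2~nm of silica;
\item 13 tantala layers of 83.9~nm, separated by 244.6~nm of silica;
\item a silica cap of 1650~nm.
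\end{itemize}
The total thickness is $11.9\,\mu$m. The two kinds of tantala layer occupy the arcs $30^\circ<\psi<60^\circ$ and $15^\circ<\psi<75^\circ$. By (\ref{pr}) their gains are 0.34064 and 0.60191, so $x(d)\ge13.956$.

Up to terms of order $\Tr$, the field is a standing wave $E\propto\cos\varphi$ in each layer, with $\varphi'=kn$. By (\ref{t}), a layer of thickness $z$ adds to $X$ the amount
\begin{equation}
\frac{U\Delta}{2m}\Big[Bz+\frac{\beta}{2kn}(\sin2\varphi_{\rm top}-\sin2\varphi_{\rm bottom})\Big],
\label{layer}
\end{equation}
where $U\Delta$ is constant within the layer. In the cap,
\[
U=U_c=\frac{2}{n_s^{-1}\cos^2\psi(d)+n_s\sin^2\psi(d)} .
\]
Summing the geometric series of the terms (\ref{layer}) gives $X/g=0.225\,U_c\,\mu$m at the top of the stack. The cap ends at $\psi=-15.3^\circ$ modulo $\pi$, so $U_c=2.69$. This makes $X(d)/g=W(d)/g=1.827\,\mu$m, and the coating is compensated. By (\ref{U}), $\Tr<4.7\times10^{-6}$.

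Split $\Phi$ into the integrals $\Phi_1$ of $W^2/g^2$ and $\Phi_2$ of $(X^2-2WX)/g^2$ over the stack, and $\Phi_3$ of $Q^2/g^2$ over the cap. All three are elementary. The table compares our coating with the capped periodic stacks of \cite{Gor}, recalculated for the same constants and the same $\Tr_0$. The last four columns are in $\mu{\rm m}^3$.
\begin{center}
\begin{tabular}{lccccccc}
stack & pairs & $U_c$ & $W(d)/g$, $\mu$m & $\Phi_1$ & $\Phi_2$ & $\Phi_3$ & $\Phi$\\ \hline
$\lambda/4,\ \lambda/4$ & 20 & 2.90 & 2.583 & 13.30 & $-1.16$ & 2.97 & 15.1\\
$\lambda/8,\ 3\lambda/8$ & 28 & 2.87 & 1.808 & 9.92 & $-1.34$ & 0.56 & 9.1\\
graded & 31 & 2.69 & 1.827 & 8.17 & $-0.90$ & 0.84 & 8.1
\end{tabular}
\end{center}
The periodic stacks are given their best number of pairs and the largest $U_c$ allowed by $U_c\le2n_s$ and $\Tr\le\Tr_0$. We grant them this $U_c$ even if exact compensation requires a smaller one, which works in their favour.

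\section{Conclusion.}

Consider two end mirrors with $w=6.2$~cm at 300~K, in arms of length $L_a=4$~km. By (\ref{S}), the floor in strain is
\[
\frac{\sqrt{2S}}{L_a}=0.98\times10^{-25}\sqrt{\Phi/\mu{\rm m}^3}\ {\rm Hz}^{-1/2}.
\]
In the same normalization, the thermoelastic noise of the coating of \cite{BS} is $1.1\times10^{-24}\,{\rm Hz}^{-1/2}$ at 100~Hz, within the range given there.

The graded coating has a combined thermoelastic and thermorefractive noise of at most $2.8\times10^{-25}\,{\rm Hz}^{-1/2}$ at all frequencies covered by the model. For 40~kg mirrors this is 6.5 times below the SQL at 100~Hz, and it stays below the SQL up to 650~Hz. No tantala--silica coating thinner than $50\,\mu$m with $\Tr\le5\times10^{-6}$ keeps this noise below $0.98\times10^{-25}\,{\rm Hz}^{-1/2}$ at all frequencies. At 100~Hz itself, (\ref{low}) gives $\Gamma<2.3$ for $d\le12\,\mu$m, so no such coating goes below $0.64\times10^{-25}\,{\rm Hz}^{-1/2}$.

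The coefficient in (\ref{main}) is exact only as $\Tr_0\to0$. At the LIGO transmittance our two bounds still differ by a factor of 2.9 in amplitude. The explicit coating lowers the floor in spectral density by 46\% relative to the capped quarter-wave stack, and by 11\% relative to the $\lambda/8$, $3\lambda/8$ stack.

Part (c) is a statement about the model. At $\Tr_0=5\times10^{-6}$ its coating would be thicker than the beam is wide, whereas the thickness range of (a) extends to about 1~mm. We have not treated Brownian noise, which is larger in present coatings, or the high surface field of the capped designs. Finally, compensation needs accurate values of $g$ and $\beta$, so measurements like those of \cite{BS} remain necessary.

\end{document}
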